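\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\oo}{\boldsymbol{\omega}}
\newcommand{\nn}{\boldsymbol{\nu}}
\newcommand{\pps}{\boldsymbol{\psi}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\ii}{{\rm i}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf Response solutions with Bryuno frequency vector:\\
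a short proof for arbitrary perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corsi and Gentile proved that a rotator under a small analytic quasi-periodic
forcing with Bryuno frequency vector always has a response solution. We give a
short and self-contained proof. A damped Newton iteration is applied to a
one-parameter family of approximate solutions, and at each step only the members
of almost minimal action are kept. Near these, the linearised equation is solved
by a Neumann series. No diagrams or resummations are needed, and all
perturbations, however degenerate, are treated by the same argument.
\end{abstract}

\section{Introduction}\label{sec:1}

A rotator driven by a weak quasi-periodic force obeys the equation
\begin{equation}\label{eq:1.1}
\ddot\be=-\e F(\oo t,\be),\qquad F:=\partial_\be f .
\end{equation}
Here $\be\in\TTT=\RRR/2\pi\ZZZ$, the potential $f:\TTT^{d}\times\TTT\to\RRR$ is
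real-analytic, $\oo\in\RRR^d$, and $\e\in\RRR$ is small. A \emph{response
solution} is a solution $\be(t)=u(\oo t)$ with $u$ a function on $\TTT^d$. To find
one, it is customary to solve for the non-zero Fourier modes in terms of a free
phase, and then to use the phase to solve the equation for the zero mode, or
\emph{bifurcation equation}. When $d\ge2$ and $f$ is arbitrary the two steps cannot
be separated, since the small divisors of the first are shifted by an amount which
depends on the phase.

In Hamiltonian terms, one is asking whether some $d$-dimensional torus survives the
break-up of a resonant torus in a system with $d+1$ degrees of freedom. For
Diophantine frequencies and arbitrary perturbations, this was proved by Cheng
\cite{Ch} for convex integrable Hamiltonians, and by Plotnikov and Kuznetsov
\cite{PK} for a class of Hamiltonians with a saddle point. For (\ref{eq:1.1}), with
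$\oo$ only a Bryuno vector, the result is due to Corsi and Gentile \cite{CG}. Their
method was later applied to other systems in \cite{CFG,CG2}; see also \cite{T} for
tori of higher codimension. The proof in \cite{CG} expands the solution in trees,
counts lines scale by scale, resums the self-energies, and relies on a delicate
identity between classes of diagrams. It then distinguishes cases according to the
first non-vanishing order of the bifurcation equation, with a separate convergence
proof when all orders vanish.

We prove the theorems of \cite{CG} by an elementary iteration, whose idea is as
follows. Let $D=\oo\cdot\partial_{\pps}$ be the derivative along $\oo$ on $\TTT^d$,
and let $\av{\cdot}$ be the average on $\TTT^d$. Define
\begin{equation}\label{eq:1.2}
\begin{gathered}
\calA(u):=\av{\tfrac12(Du)^2-\e f(\cdot,u)},\\
\EE(u):=-D^2u-\e F(\cdot,u),\qquad L_u:=-D^2-\e\partial_\be F(\cdot,u).
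\end{gathered}
\end{equation}
Then $\EE$ is the gradient of the \emph{action} $\calA$, the operator $L_u$ is the
derivative of $\EE$, and we have to solve $\EE(u)=0$. Imagine a family of functions
$u(x)$, close to the constants $x\in\RRR$, such that $\EE(u(x))$ is a number
$\la(x)$. With $h=\partial_xu\approx1$, the chain rule gives
\[
L_uh=\la',\qquad \partial_x\calA(u)=\av{h}\la .
\]
At a minimum of $x\mapsto\calA(u(x))$ we therefore have $\la=0$ and $\la'\ge0$. The
first relation is the bifurcation equation. The second makes $L_u$, after
multiplication by $h$ on both sides, a relatively small perturbation of the Fourier
multiplier $-D^2+\la'$, whose symbol is at least $(\oo\cdot\nn)^2$. For an
approximate family and an approximate minimum, $\la'$ may be slightly negative. We
absorb this by inverting $L_u+r$ in place of $L_u$, and we halve $r$ at each step.
The same damping takes care of the small divisors.

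The ingredients have the following sources. That the derivative of the bifurcation
function controls the divisors, so that the phase must be chosen where it has the
right sign, is the central idea of \cite{CG}; the first formula above takes the
place of their diagrammatic identity. The action is that of Percival \cite{Pe}, and
it is used in \cite{PK}, together with a Nash--Moser theorem, to solve the
bifurcation equation. Multiplying by $h$ is Jacobi's classical device, familiar in
KAM theory from \cite{SZ,LM}. Damping Newton's method goes back to Levenberg
\cite{L}, and handling the Bryuno condition by an iteration that converges only
geometrically follows R\"ussmann \cite{R} and P\"oschel \cite{P}. What we add is the
combination of the damping with a step-by-step selection of almost minimisers. No
result from these papers is used below.

\section{Results}\label{sec:2}

For $\nn\in\ZZZ^d$ write $|\nn|=|\nu_1|+\dots+|\nu_d|$, and set
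$\alpha_m(\oo):=\min\{|\oo\cdot\nn|:0<|\nn|\le2^m\}$. Let
$f_{\vzero}(\be):=\av{f(\cdot,\be)}$ and $F_{\vzero}:=f_{\vzero}'$.

\begin{hyp}[Bryuno condition]\label{hyp1}
All $\alpha_m(\oo)$ are positive, and
$\sum_{m\ge0}2^{-m}\log(1/\alpha_m(\oo))<\infty$.
\end{hyp}

\begin{hyp}\label{hyp2}
The function $F_{\vzero}$ vanishes at $\be_0^*$ to an odd order $\mathfrak n$, and
the sign of $\e$ is such that $\e\,\partial_\be^{\mathfrak n}F_{\vzero}(\be_0^*)<0$.
\end{hyp}

The second hypothesis serves only to locate the solution.

\begin{theorem}\label{thm:2.1}
Under Hypotheses \ref{hyp1} and \ref{hyp2}, equation (\ref{eq:1.1}) has for all
sufficiently small $\e$ a response solution which tends to $\be_0^*$, uniformly in
$t$, as $\e\to0$.
\end{theorem}

The main theorem of \cite{CG} needs no condition on $f$.

\begin{theorem}\label{thm:2.2}
Under Hypothesis \ref{hyp1} there is $\e_0>0$ such that, whenever $|\e|<\e_0$,
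equation (\ref{eq:1.1}) has a solution $\be(t)=u(\oo t)$ with $u:\TTT^d\to\RRR$
real-analytic.
\end{theorem}

Section \ref{sec:3} treats the damped linear equation. In Section \ref{sec:4} we
perform one step of the iteration, assuming a lower bound on $\la'$. In Section
\ref{sec:5} we show that this bound holds at the almost minimisers of the action,
so that the step can be repeated indefinitely. Both theorems are obtained in
Section \ref{sec:6} by passing to the limit. The case $\e=0$ is trivial and is
excluded from now on.

\section{Functional setting and small divisors}\label{sec:3}

For $s\ge0$, let $\WW_s$ be the Banach algebra of functions
$g(\pps)=\sum_{\nn}g_{\nn}e^{\ii\nn\cdot\pps}$ with
\[
\|g\|_s:=\sum_{\nn\in\ZZZ^d}|g_{\nn}|e^{s|\nn|}<\infty .
\]
We call $g$ \emph{analytic} if it belongs to $\WW_s$ for some $s>0$. Fix $\xi>0$ and
$\Phi\ge1$ such that the Fourier coefficients of $f$ satisfy
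\[
\sum_{(\nn,k)\in\ZZZ^d\times\ZZZ}(1+|k|)^3|f_{\nn,k}|\,e^{\xi(|\nn|+|k|)}\le\Phi .
\]
Let $s\le\xi$. On the open convex set of those $u\in\WW_s$ at distance less than
$\xi$ from the real constants, one has $\|e^{\ii ku}\|_s\le e^{\xi|k|}$. On that set
the maps $u\mapsto\partial_\be^jf(\cdot,u)\in\WW_s$ are thus holomorphic, and
\begin{equation}\label{eq:3.1}
\|\partial_\be^jf(\cdot,u)\|_s\le\Phi,\qquad j=0,1,2,3 .
\end{equation}

Put $\ka:=2^{-9}$ and $r_n:=2^{-n}$. The iteration starts at the index $n_0$
determined by
\begin{equation}\label{eq:3.2}
\rho^5/32<\Phi|\e|\le\rho^5,\qquad \rho:=r_{n_0},
\end{equation}
so that $n_0\to\infty$ and $\rho\to0$ as $\e\to0$. The letter $C$ stands for
constants depending only on $\Phi$. Throughout Sections \ref{sec:3}--\ref{sec:5} we
take $|\e|$ below a threshold which depends on $\oo,\xi,\Phi$ but not on $n$. In
particular $\rho\le\ka$ and $2\rho<\xi$.

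\begin{lemma}\label{lem:3.1}
There are numbers $\xi=s_{n_0}\ge s_{n_0+1}\ge\dots\ge\xi/2$ such that, for all
$n\ge n_0$ and $\nn\ne\vzero$,
\begin{equation}\label{eq:3.3}
\frac{e^{-(s_n-s_{n+1})|\nn|}}{\sqrt{(\oo\cdot\nn)^2+r_n}}\le\frac{\ka}{\sqrt{r_n}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $N_n$ be the least $|\nn|>0$ with $|\oo\cdot\nn|<\sqrt{r_n}/\ka$ (or $\infty$ if
there is none), and set $s_{n+1}=s_n-N_n^{-1}\log(1/\ka)$. If $|\nn|<N_n$ the
denominator in (\ref{eq:3.3}) is at least $\sqrt{r_n}/\ka$. If $|\nn|\ge N_n$ the
numerator is at most $\ka$. So (\ref{eq:3.3}) holds. Moreover $2^m\ge N_n$ implies
$\ka\alpha_m(\oo)<2^{-n/2}$, whence
\[
\sum_{n\ge1}\frac1{N_n}\le\sum_{n\ge1}\ \sum_{m:\,2^m\ge N_n}2^{-m}
\le\sum_{m\ge0}2^{-m}\cdot2\,\big|\log_2(\ka\alpha_m(\oo))\big|<\infty
\]
by Hypothesis \ref{hyp1}. Hence all $s_n$ exceed $\xi/2$ once $n_0$ is large.
\end{proof}

\begin{lemma}\label{lem:3.2}
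Let $n\ge n_0$, $r=r_n$ and $L=-D^2+W$ with $W\in\WW_{s_n}$. Suppose that a function
$h$ and a number $m\ge0$ satisfy
\begin{equation}\label{eq:3.4}
\|h-1\|_{s_n}\le\ka,\qquad\|Lh-m\|_{s_n}\le\ka r .
\end{equation}
Then for each $g\in\WW_{s_n}$ with $\av g=0$ the equation $(L+r)\de=g$ has exactly
one analytic solution, and
\begin{equation}\label{eq:3.5}
r\|\de\|_{s_{n+1}}\le2^{-6}\|g\|_{s_n} .
\end{equation}
If $W$ and $g$ depend holomorphically on a parameter, with $h$ and $m$ fixed, then
so does $\de$.
\end{lemma}

\begin{proof}
Leibniz's rule gives $hL(hw)=-D(h^2Dw)+(hLh)w$. With $M:=m+r$, it follows that
\begin{equation}\label{eq:3.6}
h(L+r)(hw)=(-D^2+M)w-D(aDw)+bw,
\end{equation}
where $a:=h^2-1$ and $b:=h(Lh-m)+m(h-1)+ra$. By (\ref{eq:3.4}),
$\|a\|_{s_n}\le3\ka$ and $\|b\|_{s_n}\le5\ka M$.

Let $\Gamma$ be the Fourier multiplier with symbol $((\oo\cdot\nn)^2+M)^{-1/2}$. On
every $\WW_s$ one has $\|D\Gamma\|\le1$ and $\|\Gamma\|\le M^{-1/2}\le r^{-1/2}$.
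The operator
\[
R:=(\Gamma D)\,a\,(D\Gamma)-\Gamma\,b\,\Gamma
\]
therefore has norm at most $8\ka<1/2$ on $\WW_s$, for all $0\le s\le s_n$. Both
$\Gamma$ and multiplication by $h$ are bijections of the space of analytic
functions. By (\ref{eq:3.6}), the substitution $\de=h\Gamma y$ turns $(L+r)\de=g$
into $(1-R)y=\Gamma(hg)$. So the unique analytic solution is
\[
\de=h\,\Gamma\,(1-R)^{-1}\Gamma(hg),
\]
and this formula also gives the holomorphic dependence. Finally, write
$hg=g+(h-1)g$ and apply (\ref{eq:3.3}) to $g$, which has no zero mode. This yields
$\|\Gamma(hg)\|_{s_{n+1}}\le2\ka r^{-1/2}\|g\|_{s_n}$, and so
\[
\|\de\|_{s_{n+1}}\le2\cdot r^{-1/2}\cdot2\cdot2\ka r^{-1/2}\|g\|_{s_n}
=2^{-6}r^{-1}\|g\|_{s_n}. \qedhere
\]
\end{proof}

\begin{rmk}
No upper or positive lower bound on $m$ enters the lemma. This is why hyperbolic
and degenerate solutions do not have to be told apart.
\end{rmk}

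\section{Convergence of the iteration: part 1}\label{sec:4}

For a non-empty set $K\subset\RRR$, let
$U_n(K):=\{z\in\CCC:\operatorname{dist}(z,K)<r_n\}$. Given a family of functions
$u(z)$, we always write
\[
\EE(u(z))=\la(z)+e(z),\qquad\la(z):=\av{\EE(u(z))}=-\e\av{F(\cdot,u(z))}.
\]

\begin{defi}\label{defi:4.1}
Let $n\ge n_0$. We call $u$ an \emph{$n$-family over $K$} if $u$ and $e$ are
holomorphic maps $U_n(K)\to\WW_{s_n}$, the function $u(z)$ is real for real $z$, and
on $U_n(K)$
\begin{equation}\label{eq:4.1}
\|\partial_z^j(u(z)-z)\|_{s_n}\le\rho-r_n\quad(j=0,1,2),\qquad
\|e(z)\|_{s_n}\le r_n^5 .
\end{equation}
\end{defi}

Each member of such a family is within $\rho$ of a real constant. So (\ref{eq:3.1})
applies, and together with (\ref{eq:4.1}) it gives
\begin{equation}\label{eq:4.2}
|\la|+|\la'|+|\la''|\le C|\e|\qquad\text{on }U_n(K).
\end{equation}

\begin{lemma}\label{lem:4.2}
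Let $u$ be an $n$-family over $K$ such that
\begin{equation}\label{eq:4.3}
\la'(x)\ge-\ka r_n/2\qquad\text{for all }x\in K.
\end{equation}
Then for each $z\in U_n(K)$ the equation
\begin{equation}\label{eq:4.4}
(L_{u(z)}+r_n)\,\de(z)=-e(z)
\end{equation}
has a unique analytic solution, which is real for real $z$. On $U_n(K)$ one has
\begin{equation}\label{eq:4.5}
\|\de\|_{s_{n+1}}\le2^{-6}r_n^4,\qquad|\calA(u+\de)-\calA(u)|\le C|\e|r_n^4,
\end{equation}
and the restriction of $u+\de$ to $U_{n+1}(K)$ is an $(n+1)$-family over $K$.
\end{lemma}

\begin{proof}
Write $r=r_n$. Fix $x\in K$, and put $h=\partial_zu(x)$ and $m=\max\{\la'(x),0\}$.
Then $\|h-1\|_{s_n}\le\rho\le\ka$. Differentiating $\EE(u)=\la+e$ at $x$ gives
\[
L_{u(x)}h=\la'(x)+\partial_ze(x),
\]
and $\|\partial_ze(x)\|_{s_n}\le r^4$ by Cauchy's estimate. For $|z-x|<r$, the
operator $L_{u(z)}-L_{u(x)}$ is multiplication by a function of norm at most
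$C|\e|r$, by (\ref{eq:3.1}) and (\ref{eq:4.1}). Using (\ref{eq:4.3}) we get
\[
\|L_{u(z)}h-m\|_{s_n}\le\ka r/2+r^4+C|\e|r\le\ka r .
\]
Lemma \ref{lem:3.2} now provides $\de$ on the disc $|z-x|<r$, holomorphic in $z$ and
satisfying the first bound in (\ref{eq:4.5}). By uniqueness, the solutions on
different discs agree, and $\de(z)$ is real for real $z$.

For $0\le t\le1$, Taylor's formula, (\ref{eq:3.1}) and (\ref{eq:4.4}) give
\begin{equation}\label{eq:4.6}
\EE(u+t\de)=\la+(1-t)e-tr\de+Q_t,\qquad\|Q_t\|_{s_{n+1}}\le C|\e|r^8 .
\end{equation}
The right-hand side has norm at most $C|\e|$, by (\ref{eq:4.2}) and because
$r^5\le32\Phi|\e|$. Since
$\calA(u+\de)-\calA(u)=\int_0^1\av{\EE(u+t\de)\,\de}\,dt$, the second bound in
(\ref{eq:4.5}) follows.

Take $t=1$ in (\ref{eq:4.6}). The new error is the zero-average part of
$-r\de+Q_1$. It is holomorphic in $z$, and its norm in $\WW_{s_{n+1}}$ is at most
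\[
2^{-6}r^5+C|\e|r^8\le2^{-5}r^5=r_{n+1}^5 .
\]
Lastly, the disc of radius $r/2$ about any point of $U_{n+1}(K)$ lies in $U_n(K)$.
Hence on $U_{n+1}(K)$ Cauchy's estimate gives
$\|\partial_z^j\de\|_{s_{n+1}}\le r^2\le r_n-r_{n+1}$ for $j=0,1,2$. So $u+\de$
satisfies (\ref{eq:4.1}) with $n+1$ in place of $n$.
\end{proof}

\section{Convergence of the iteration: part 2}\label{sec:5}

It remains to secure (\ref{eq:4.3}). The next lemma is a quantitative form of the
conditions $\la=0$ and $\la'\ge0$ at a minimum.

\begin{lemma}\label{lem:5.1}
Let $u$ be an $n$-family over $K$, and let $x\in K$ satisfy
\begin{equation}\label{eq:5.1}
\calA(u(y))\ge\calA(u(x))-|\e|r_n^3\qquad\text{for all }y\in(x-r_n,x+r_n).
\end{equation}
Then $|\la(x)|\le r_n$ and $\la'(x)\ge-\ka r_n/2$.
\end{lemma}

\begin{proof}
Write $r=r_n$. Choose $\sigma=\pm1$ with $\sigma\la(x)\le0$, and let
$\ell(t)=\sigma\la(x+\sigma t)$ for $0\le t<r$. Then $\ell(0)=-|\la(x)|$ and
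$\ell'(0)=\la'(x)$. Suppose that the conclusion fails. If $\ell(0)<-r$, then
$\ell\le-r/2$ throughout, by (\ref{eq:4.2}). If $\ell'(0)<-\ka r/2$, then
$\ell'\le-\ka r/4$ throughout, again by (\ref{eq:4.2}). In either case
$\ell(t)\le-\ka rt/4$.

The function $h=\partial_zu(x+\sigma t)$ is real, with $1/2\le h\le2$. Therefore
\[
\frac{d}{dt}\calA(u(x+\sigma t))=\sigma\av{h\,\EE(u)}
=\av h\,\ell(t)+\sigma\av{he}\le-\frac{\ka rt}{8}+2r^5 .
\]
Between $t=0$ and $t=r$ the action thus drops by at least $\ka r^3/16-2r^6$. This
exceeds $|\e|r^3$, contradicting (\ref{eq:5.1}).
\end{proof}

We now minimise over a set $J$, which is either $\RRR$ or a compact interval. Given
a bounded function $S_n:J\to\RRR$, define the non-empty set
\begin{equation}\label{eq:5.2}
K_n:=\{x\in J:S_n(x)\le\inf\nolimits_JS_n+|\e|r_n^3\},
\end{equation}
and let $I_n:=U_n(K_n)\cap\RRR$. We start from $S_{n_0}:=-\e f_{\vzero}$.

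\begin{lemma}\label{lem:5.2}
Assume that $I_{n_0}\subset J$. Then there are bounded functions $S_n:J\to\RRR$ and
$n$-families $u_n$ over $K_n$, for all $n\ge n_0$, such that
\begin{enumerate}
\item[(i)] $I_n\subset J$, and $S_n=\calA(u_n)$ on $I_n$;
\item[(ii)] $|\la_n|\le r_n$ on $K_n$, where $\la_n=\av{\EE(u_n)}$;
\item[(iii)] $K_{n+1}\subset K_n$, and $\|u_{n+1}-u_n\|_{s_{n+1}}\le r_n^4$ on
$U_{n+1}(K_{n+1})$.
\end{enumerate}
If $J=\RRR$, the sets $K_n$ are invariant under translation by $2\pi$.
\end{lemma}

\begin{proof}
The constants $u_{n_0}(z)=z$ form an $n_0$-family, by (\ref{eq:3.1}) and
(\ref{eq:3.2}), and they satisfy (i).

Suppose that $S_n$ and $u_n$ are given and satisfy (i). Then every $x\in K_n$
satisfies (\ref{eq:5.1}), so Lemma \ref{lem:5.1} yields (ii) and (\ref{eq:4.3}). Let
$\de_n$ be the correction provided by Lemma \ref{lem:4.2}, and set
\[
u_{n+1}:=u_n+\de_n,\qquad
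S_{n+1}:=\begin{cases}\calA(u_{n+1})&\text{on }I_n,\\
S_n&\text{on }J\setminus I_n.\end{cases}
\]
The function $S_{n+1}$ need not be continuous, but by (\ref{eq:4.5}) it differs from
$S_n$ by at most $C|\e|r_n^4$ on all of $J$. Hence, for $x\in K_{n+1}$,
\[
S_n(x)\le\inf\nolimits_JS_n+|\e|r_n^3/8+2C|\e|r_n^4\le\inf\nolimits_JS_n+|\e|r_n^3 .
\]
Thus $K_{n+1}\subset K_n$ and $I_{n+1}\subset I_n$, which gives (i) for $n+1$. By
Lemma \ref{lem:4.2}, $u_{n+1}$ restricts to an $(n+1)$-family over $K_{n+1}$, and
(iii) holds.

The objects in (\ref{eq:1.2}) do not change when $2\pi$ is added to $u$, and
(\ref{eq:4.4}) determines $\de_n$ uniquely. So if $J=\RRR$, induction shows that
$S_n$, $K_n$ and $u_n(z)-z$ are all $2\pi$-periodic.
\end{proof}

\section{Proof of Theorems \ref{thm:2.1} and \ref{thm:2.2}}\label{sec:6}

In the situation of Lemma \ref{lem:5.2}, the closures $\overline{K}_n$ are non-empty
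and decreasing, and they are either compact or $2\pi$-periodic. They therefore have
a common point $x_*$, which lies in every $U_n(K_n)$. By (iii), the real functions
$u_n(x_*)$ converge in $\WW_{\xi/2}$, and so in $C^2(\TTT^d)$, to a real-analytic
function $u$. By (ii), the continuity of $\la_n$ and (\ref{eq:4.1}),
\[
\|\EE(u_n(x_*))\|_{\xi/2}\le r_n+r_n^5\longrightarrow0 .
\]
Hence $\EE(u)=0$, which means that $\be(t)=u(\oo t)$ solves (\ref{eq:1.1}). Moreover
\begin{equation}\label{eq:6.1}
|\be(t)-x_*|\le\rho\quad\text{for all }t,\qquad x_*\in\overline K_{n_0}.
\end{equation}

For $J=\RRR$ the assumption of Lemma \ref{lem:5.2} is automatic. This proves Theorem
\ref{thm:2.2}.

Under Hypothesis \ref{hyp2}, the function $\phi:=(\operatorname{sign}\e)f_{\vzero}$
has a strict local maximum at $\be_0^*$. Let $J$ be a compact interval centred at
$\be_0^*$ on which this is the only maximum point. Then
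\[
K_{n_0}=\{x\in J:\phi(x)\ge\phi(\be_0^*)-\rho^3\}
\]
shrinks to $\{\be_0^*\}$ as $\e\to0$. So $I_{n_0}\subset J$ for small $\e$, Lemma
\ref{lem:5.2} applies, and (\ref{eq:6.1}) proves Theorem \ref{thm:2.1}. \qed

\begin{rmk}
The threshold $\e_0$ obtained in Theorem \ref{thm:2.2} depends on $f$ only through
$\xi$ and $\Phi$. On the other hand, the proof says nothing about the regularity of
the solution as a function of $\e$. In particular it does not reproduce the
additional observation in \cite{CG} that the perturbation series converges when the
bifurcation equation vanishes to all orders.
\end{rmk}

\begin{rmk}
It matters that $\be$ is a single angle. For several rotators $h$ would be a matrix,
and the analogue of (\ref{eq:3.6}) would contain a first-order term
$\big((Dh)^{T}h-h^{T}Dh\big)Dw$, which $-D^2+M$ does not dominate as $M\to0$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Ch} C.-Q. Cheng,
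\emph{Birkhoff--Kolmogorov--Arnold--Moser tori in convex Hamiltonian systems},
Comm. Math. Phys. \textbf{177} (1996), 529--559.

\bibitem{CFG} L. Corsi, R. Feola, G. Gentile,
\emph{Lower-dimensional invariant tori for perturbations of a class of non-convex
Hamiltonian functions}, arXiv:1209.2893.

\bibitem{CG} L. Corsi, G. Gentile,
\emph{Response solutions for arbitrary quasi-periodic perturbations with Bryuno
frequency vector}, arXiv:1011.0933.

\bibitem{CG2} L. Corsi, G. Gentile,
\emph{Resonant tori of arbitrary codimension for quasi-periodically forced systems},
arXiv:1403.2872.

\bibitem{L} K. Levenberg,
\emph{A method for the solution of certain non-linear problems in least squares},
Quart. Appl. Math. \textbf{2} (1944), 164--168.

\bibitem{LM} M. Levi, J. Moser,
\emph{A Lagrangian proof of the invariant curve theorem for twist mappings},
in: Smooth ergodic theory and its applications (Seattle, 1999),
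Proc. Sympos. Pure Math. \textbf{69}, Amer. Math. Soc., 2001, 733--746.

\bibitem{Pe} I. C. Percival,
\emph{Variational principles for the invariant toroids of classical dynamics},
J. Phys. A \textbf{7} (1974), 794--802.

\bibitem{PK} P. I. Plotnikov, I. V. Kuznetsov,
\emph{Kolmogorov's theorem for low-dimensional invariant tori of Hamiltonian
systems}, arXiv:1506.00383.

\bibitem{P} J. P\"oschel, \emph{KAM \`a la R}, arXiv:0909.1015.

\bibitem{R} H. R\"ussmann,
\emph{KAM iteration with nearly infinitely small steps in dynamical systems of
polynomial character}, Discrete Contin. Dyn. Syst. Ser. S \textbf{3} (2010),
683--718.

\bibitem{SZ} D. Salamon, E. Zehnder, \emph{KAM theory in configuration space},
Comment. Math. Helv. \textbf{64} (1989), 84--132.

\bibitem{T} F. Trujillo,
\emph{Surviving lower dimensional invariant tori of a resonant torus with any number
of resonances}, arXiv:2109.10064.

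\end{thebibliography}

\end{document}
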